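\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}

\title[Spherical heat kernel]
  {A short proof of the sharp estimates of the spherical heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp two-sided bounds for the
heat kernel on a Euclidean sphere, due to Nowak, Sj\"ogren and Szarek. Both
bounds, in all dimensions, come from comparing the kernel with one explicit
function.
\end{abstract}

\maketitle

\section{Statement of the result} \label{sec:res}

Fix an integer $d \ge 1$, and denote by $\sigma_d$ and $\Delta$ the
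(non-normalized) surface measure and the Laplace--Beltrami operator on the unit
sphere $S^d \subset \R^{d+1}$. By rotation invariance, the integral kernel of
$e^{t\Delta}$ with respect to $\sigma_d$ has the form
$$
\K_t^d(\xi,\eta) = K_t^d\big(\dist(\xi,\eta)\big), \qquad \xi,\eta \in S^d,
$$
where $\dist$ is the geodesic distance. Set
$$
Z_t(\vp) = \frac{1}{(t+\pi-\vp)^{(d-1)/2}\, t^{d/2}}
  \exp\bigg({-\frac{\vp^2}{4t}}\bigg), \qquad \vp \in [0,\pi], \quad t>0.
$$
Our aim is a new proof of the main theorem of \cite{NSS}.

\begin{bigthm}[Nowak, Sj\"ogren, Szarek] \label{thm:main}
For every $d \ge 1$ and $T>0$ there are constants $c,C>0$, depending only on
$d$ and $T$, such that
$$
c\, Z_t(\vp) \le K_t^d(\vp) \le C\, Z_t(\vp),
  \qquad \vp \in [0,\pi], \quad 0 < t \le T.
$$
\end{bigthm}

For $t \ge T$ the semigroup property then keeps $K_t^d$ between two positive
constants. As shown in \cite{NSS}, the theorem also gives sharp bounds for
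$\partial_\vp K_t^d$.

Gaussian bounds with a loss in the exponent are classical, see
\cite[Chapter 5]{Da}, and the behavior at the antipode $\vp=\pi$ was determined
by Molchanov \cite[Example 3.1]{M}. What makes Theorem \ref{thm:main} delicate
is the transition, at $\pi-\vp$ of order $t$, from one relevant geodesic to a
whole family of them. In \cite{NSS} odd dimensions are handled by
differentiating a theta series repeatedly and estimating the resulting terms in
two regimes. Even dimensions are then reached through a reduction formula for
the Jacobi heat kernel from \cite{NoSj}. The method was carried over to compact
rank one symmetric spaces and Jacobi expansions in \cite{NSS2}. More recently
Nowak, Plewa and Szarek \cite{NPS} reorganized it, removing much of the work
near the antipode and making the constants explicit. Their proof, which covers
far more than spheres, still rests on estimates for odd-dimensional spheres and
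on the reduction formula, a consequence of the Dijksma--Koornwinder product
formula.

The proof below uses no formula for $K_t^d$, no relation between different
dimensions and no earlier heat kernel estimate. It treats all $d$, $\vp$ and
$t$ at once and gives the two bounds together. Its substance is the computation
of one time derivative and one Laplacian.

The general strategy is an old one. The comparison argument of Section
\ref{sec:st2} is that of Cheeger and Yau \cite{CY}, and perturbing the time
variable of a Gaussian barrier is a common device. Sub- and supersolutions were
used to get sharp heat kernel bounds on non-compact symmetric spaces by Anker
and Ostellari \cite{AO}. Closest in method is the recent paper of Plewa
\cite{P}, where the non-compact Jacobi heat kernel is compared, for small $t$,
with a weighted Bessel heat kernel. These non-compact settings have no
counterpart of the antipode. That a Bessel function should appear near such a
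point is familiar from asymptotic formulas of Hilb type
\cite[Section 8.21]{Sz}. What we have not found in the literature is the global
comparison function \eqref{U} and the inequality \eqref{key} that it satisfies.

\section{Outline of the proof} \label{sec:out}

Fix a pole $o \in S^d$ and regard functions of $\vp \in [0,\pi]$ as functions
of $\eta \in S^d$, by letting $\vp = \dist(\eta,o)$. Define
$$
\Phi(z) = \int_{S^{d-1}} e^{z\omega_1}\, d\sigma_{d-1}(\omega),
$$
where $\sigma_0$ is the counting measure on $S^0=\{-1,1\}$. This is a constant
multiple of $z^{1-d/2}I_{d/2-1}(z)$, but no theory of Bessel functions will be
needed. Our comparison function is
\begin{equation} \label{U}
U_t(\vp) = t^{-d+1/2}\, e^{-\pi^2/(4t)}\,
  \Phi\bigg(\frac{\pi^2-\vp^2}{4t}\bigg).
\end{equation}
One may think of $\omega$ as the initial direction of a geodesic from $o$. At
$\vp=\pi$ all directions contribute equally to \eqref{U}, while for $\pi-\vp$
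much larger than $t$ only those close to $(1,0,\ldots,0)$ matter.

We call a function $u=u_t(\eta)$ on $(0,\infty)\times S^d$ \emph{regular} if
$u$ and $\partial_t u$ are continuous and $u_t \in C^2(S^d)$ for each $t>0$.
The first step is to check that $U$ has the right size and nearly solves the
heat equation.

\begin{thm} \label{thm:step1}
The function $U$ is regular, and
\begin{equation} \label{size}
U_t(\vp) \simeq Z_t(\vp), \qquad \vp \in [0,\pi], \quad t>0.
\end{equation}
Moreover, there is a constant $A>0$, depending only on $d$, such that
\begin{equation} \label{key}
\big|(\partial_t-\Delta)U_t\big| \le A\,\big(t\,\partial_t U_t + d\cdot U_t\big)
  \qquad \text{on } S^d, \quad t>0.
\end{equation}
\end{thm}

The error allowed in \eqref{key} is exactly what a change of time
$t \mapsto t+O(t^2)$ can absorb, and such a change does not affect the size of
$Z_t$. Speeding time up will turn $U$ into a supersolution, and slowing it down
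will turn $U$ into a subsolution. This is the second step.

\begin{thm} \label{thm:step2}
If some regular function $U$ satisfies \eqref{size} and \eqref{key}, then the
estimates of Theorem \ref{thm:main} hold for every $T>0$.
\end{thm}

Theorem \ref{thm:main} follows from these two results, which we prove in
Sections \ref{sec:st1} and \ref{sec:st2}. Section \ref{sec:aux} contains two
calculus lemmas. About $\K_t^d$ we use only what is true on every closed
connected Riemannian manifold, see \cite[Chapters VI and VIII]{Ch}: the kernel
is smooth and positive, it solves the heat equation in each space variable, it
has integral $1$, and $e^{t\Delta}f \to f$ as $t \to 0^+$ for continuous $f$.

\subsection*{Notation}
Throughout, $\la=(d-1)/2$. The relation $X \lesssim Y$ means $X \le CY$, and
$X \simeq Y$ means $X \lesssim Y \lesssim X$. The implicit constants, including
those in $O(\cdot)$, depend only on $d$, except in Section \ref{sec:st2} where
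they may also depend on $T$.

\section{Technical preparation} \label{sec:aux}

Since $\Phi(z)=\int_{S^{d-1}}\cosh(z\omega_1)\,d\sigma_{d-1}(\omega)$, the
function $\Phi$ is even, entire, and positive on $\R$. Put $r=\Phi'/\Phi$. The
following facts are classical, and we include their proof for completeness.

\begin{lem} \label{lem:Phi}
For $z \ge 0$ one has
\begin{itemize}
\item[(a)] $0 \le r(z) \le 1$ and $z\Phi''(z)+2\la\Phi'(z)=z\Phi(z)$,
\item[(b)] $\Phi(z) \simeq (1+z)^{-\la}e^z$,
\item[(c)] $1-r(z) \lesssim (1+z)^{-1}$ and
  $\big|z\big(1-r(z)\big)-\la\big| \lesssim (1+z)^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
The bounds in (a) hold because
$0 \le \omega_1\sinh(z\omega_1) \le \cosh(z\omega_1)$. The function
$\Phi(|x|)=\int_{S^{d-1}} e^{\langle x,\omega\rangle}\,d\sigma_{d-1}(\omega)$
on $\R^d$ equals its own Euclidean Laplacian, and in polar coordinates this is
the equation in (a).

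By continuity, (b) and (c) need to be checked only as $z \to \infty$. They are
clear for $d=1$, where $\la=0$ and $\Phi=2\cosh$. For $d \ge 2$ we take
$u=1-\omega_1$ as the variable of integration and get, with some $c_d>0$,
$$
\Phi(z)=c_d\, e^z J_0(z), \qquad \Phi(z)-\Phi'(z)=c_d\, e^z J_1(z),
$$
where
$$
J_k(z)=\int_0^2 e^{-zu}\,u^{\la+k-1}(2-u)^{\la-1}\,du.
$$
The interval $[1,2]$ contributes $O(e^{-z})$, and on $[0,1]$ we have
$(2-u)^{\la-1}=2^{\la-1}+O(u)$. Hence
$$
J_k(z)=2^{\la-1}\Gamma(\la+k)\,z^{-\la-k}\big(1+O(1/z)\big), \qquad k=0,1.
$$
This gives (b), and also $1-r(z)=J_1(z)/J_0(z)=\la/z+O(z^{-2})$, which
implies~(c).
\end{proof}

\begin{lem} \label{lem:h}
The function
$$
h(\vp)=\vp\cot\vp-1+\frac{2\vp^2}{\pi^2-\vp^2}
$$
satisfies $|h(\vp)| \lesssim \vp^2$ for $0<\vp<\pi$.
\end{lem}

\begin{proof}
Euler's expansion $\vp\cot\vp=1-2\vp^2\sum_{n \ge 1}(n^2\pi^2-\vp^2)^{-1}$
shows that
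$$
|h(\vp)| = \sum_{n \ge 2}\frac{2\vp^2}{n^2\pi^2-\vp^2}
  \le \frac{2\vp^2}{\pi^2}\sum_{n \ge 2}\frac{1}{n^2-1}. \qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm:step1}} \label{sec:st1}

In this section $z=(\pi^2-\vp^2)/(4t)$ and $r=r(z)$.

Being even and entire, $\Phi(z)$ is an entire function of $z^2$. So $U$ is
regular provided that $(\pi^2-\vp^2)^2$ belongs to $C^2(S^d)$. This function is
smooth away from $-o$, because $\vp^2$ is. In normal coordinates $x$ centered
at $-o$ we have $\vp=\pi-|x|$, and the function equals
$4\pi^2|x|^2-4\pi|x|^3+|x|^4$, which is of class $C^2$.

Next, Lemma \ref{lem:Phi}\,(b) gives
$$
U_t(\vp) \simeq t^{-d+1/2}(1+z)^{-\la}e^{-\vp^2/(4t)}
  = t^{-d/2}\bigg(t+\frac{\pi^2-\vp^2}{4}\bigg)^{-\la}e^{-\vp^2/(4t)}.
$$
Since $\pi^2-\vp^2 \simeq \pi-\vp$, this is \eqref{size}.

It remains to prove \eqref{key}, and by continuity we may assume $0<\vp<\pi$.
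From $t\,\partial_t z=-z$ and $\pi^2/(4t)=z+\vp^2/(4t)$ we obtain
\begin{equation} \label{dt}
\frac{t\,\partial_t U}{U}=\frac{\vp^2}{4t}+z(1-r)-d+\frac12.
\end{equation}
On functions of $\vp$ the operator $\Delta$ acts as
$\partial_\vp^2+2\la\cot\vp\,\partial_\vp$. We have
$\partial_\vp z=-\vp/(2t)$, and $\Phi''/\Phi=1-2\la r/z$ by Lemma
\ref{lem:Phi}\,(a). Therefore
\begin{equation} \label{lap}
\frac{t\,\Delta U}{U}
  =\frac{\vp^2}{4t}\bigg(1-\frac{2\la r}{z}\bigg)-\frac r2-\la r\,\vp\cot\vp
  =\frac{\vp^2}{4t}-\frac d2\,r-\la r\,h(\vp),
\end{equation}
where we used $\vp^2/(4tz)=\vp^2/(\pi^2-\vp^2)$ and $\la+1/2=d/2$. Subtracting
\eqref{lap} from \eqref{dt}, we arrive at the identity
$$
\frac{t\,(\partial_t-\Delta)U}{U}
  =\big[z(1-r)-\la\big]-\frac d2\,(1-r)+\la r\,h(\vp).
$$
By Lemmas \ref{lem:Phi} and \ref{lem:h}, the right-hand side is
$O\big((1+z)^{-1}+\vp^2\big)$. Further, $(1+z)^{-1} \lesssim t+\vp^2$, because
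$(1+z)(4t+\vp^2) \ge 4tz+\vp^2=\pi^2$. Thus
$$
\frac{|(\partial_t-\Delta)U|}{U} \lesssim 1+\frac{\vp^2}{t}.
$$
On the other hand, \eqref{dt} and $r \le 1$ imply
$$
\frac{t\,\partial_t U+d\cdot U}{U} \ge \frac12+\frac{\vp^2}{4t}.
$$
The last two inequalities give \eqref{key}. \qed

\section{Proof of Theorem \ref{thm:step2}} \label{sec:st2}

For $a=\pm A$ define the regular functions
$$
V_t^{\pm}=e^{adt}\,U_{\tau(t)}, \qquad \text{where} \quad
\tau(t)=\frac{e^{at}-1}{a}>0, \quad t>0.
$$
Since $\tau'=1+a\tau$, the chain rule yields
$$
(\partial_t-\Delta)V_t^{\pm}
  =e^{adt}\Big[(\partial_\tau-\Delta)U_\tau
   \pm A\big(\tau\,\partial_\tau U_\tau+d\cdot U_\tau\big)\Big]_{\tau=\tau(t)}.
$$
So \eqref{key} says that
\begin{equation} \label{subsuper}
(\partial_t-\Delta)V_t^{+} \ge 0 \ge (\partial_t-\Delta)V_t^{-}.
\end{equation}
For $0<t \le T$ we have $\tau(t) \simeq t$ and $|\tau(t)-t| \lesssim t^2$,
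hence $|1/\tau(t)-1/t| \lesssim 1$. As $\vp \le \pi$, it follows that
$Z_{\tau(t)} \simeq Z_t$, and \eqref{size} gives
\begin{equation} \label{Vsize}
V_t^{\pm}(\vp) \simeq Z_t(\vp), \qquad \vp \in [0,\pi], \quad 0<t \le T.
\end{equation}

Now fix $\xi \in S^d$ and $0<t \le T$, and consider
$$
F^{\pm}(s)=\int_{S^d}\K^d_{t-s}(\xi,\eta)\,V_s^{\pm}(\eta)\,d\sigma_d(\eta),
  \qquad 0<s<t.
$$
By the heat equation for $\K^d$ and Green's formula,
$$
\frac{d}{ds}F^{\pm}(s)=\int_{S^d}\K^d_{t-s}(\xi,\eta)\,
  (\partial_s-\Delta)V_s^{\pm}(\eta)\,d\sigma_d(\eta).
$$
In view of \eqref{subsuper}, $F^+$ is non-decreasing and $F^-$ is
non-increasing. As $s \to t^-$, we have $V_s^{\pm} \to V_t^{\pm}$ uniformly and
hence $F^{\pm}(s) \to V_t^{\pm}(\xi)$. Consequently,
\begin{equation} \label{F}
F^{+}(s) \le V_t^{+}(\xi) \quad \text{and} \quad
F^{-}(s) \ge V_t^{-}(\xi), \qquad 0<s<t.
\end{equation}

Finally, let $s \to 0^+$. By \eqref{Vsize}, $V_s^{\pm} \to 0$ uniformly outside
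any neighborhood of $o$, and for small $s$
$$
m^{\pm}(s):=\int_{S^d}V_s^{\pm}\,d\sigma_d
  \simeq \int_0^{\pi/2}s^{-d/2}e^{-\vp^2/(4s)}\vp^{d-1}\,d\vp+o(1) \simeq 1,
$$
with constants that do not depend on $\xi$ or $t$. The probability measures
$V_s^{\pm}\,d\sigma_d/m^{\pm}(s)$ therefore converge weakly to the point mass
at $o$. Since $\K^d_{t-s}(\xi,\cdot) \to \K^d_t(\xi,\cdot)$ uniformly, we get
$F^{\pm}(s)/m^{\pm}(s) \to \K_t^d(\xi,o)$. Dividing \eqref{F} by $m^{\pm}(s)$
and passing to the limit, we conclude that
$$
V_t^{-}(\xi) \lesssim \K_t^d(\xi,o) \lesssim V_t^{+}(\xi),
  \qquad \xi \in S^d, \quad 0<t \le T.
$$
By \eqref{Vsize}, these are the estimates of Theorem \ref{thm:main}. \qed

\end{document}
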